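\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fH}{\mathfrak{H}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The BCS critical temperature in weak fields]{The BCS critical temperature in weak fields: degenerate pairing and arbitrary volume}
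\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bardeen--Cooper--Schrieffer functional in weak external electric and magnetic fields. We prove that there is a single critical temperature and that it is given exactly by the linear stability criterion for the normal state. The ground state of the pairing operator may be degenerate, the fields may have nonzero flux and need not vary slowly, and all bounds are uniform in the volume. The shift of the critical temperature is the lowest eigenvalue of a matrix-valued Ginzburg--Landau operator with an orbital Zeeman term, up to an error which is quadratic in the field strength. This order is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Near its critical temperature a superconductor admits two descriptions. The macroscopic theory of Ginzburg and Landau (GL) \cite{GL} deals with an order parameter, and the microscopic theory of Bardeen, Cooper and Schrieffer (BCS) \cite{BCS} deals with pairs of fermions. Gor'kov \cite{G} argued that the former is a limit of the latter, and Frank, Hainzl, Seiringer and Solovej \cite{FHSS1} proved this for weak, slowly varying external fields. The present paper is about the temperature at which the BCS model in such fields becomes superconducting.

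In \cite{FHSS2} the same authors considered fields of strength $h^2$ and period $1/h$ without magnetic flux. They introduced a temperature $\underline{T_c(h)}$ below which the system is always superconducting and a temperature $\overline{T_c(h)}$ above which it never is, and they obtained
\begin{equation}\label{old}
-Ch^3\le \underline{T_c(h)}-T_c(1-D_ch^2)\le \overline{T_c(h)}-T_c(1-D_ch^2)\le Ch^2\mathcal R .
\end{equation}
Here $T_c$ is the critical temperature without fields and $D_c$ is the lowest eigenvalue of the linearized GL equation. The remainder $\mathcal R$ is $h^{1/5}$ in three dimensions and $h^{1/3}$, up to a logarithm, in one and two. The upper bound requires that the translation-invariant pairing operator has a simple ground state.

Deuchert, Hainzl and Maier \cite{DHM1,DHM2} allowed for nonzero flux in three dimensions. For general fields their errors are $h^{5/2}$ and $h^{13/6}$, and they have to exclude temperatures near zero. A critical temperature defined through the Hessian at the normal state was computed in \cite{FHL,FH}. Roos \cite{R} showed that the nonlinear transition lies between this temperature and the one given by a second linear criterion, and that the two can differ. Degenerate ground states occur as soon as the pairs of a radial interaction carry angular momentum. They were treated by Frank and Lemm \cite{FL} for translation-invariant states without fields. The recent analysis of critical points in \cite{FHO} assumes both a simple ground state and the absence of fields.

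Our main result (Theorem \ref{main}) dispenses with simplicity and with the scaling limit. We consider a torus of side $\ell$, a magnetic field $B$ and an electric potential $W$, and we only ask that
\begin{equation}\label{eps}
\epsilon=\|B\|_\infty+\|W\|_\infty+\ell^{-2}
\end{equation}
be small. Then the upper and lower critical temperatures are equal. Their common value $T_*$ is exactly the temperature at which the Hessian at the normal state ceases to be positive, and
\[
T_*=T_c(1-D_c)+O(\epsilon^2),
\]
where $D_c=O(\epsilon)$ now comes from a multi-component GL operator. For the fields of \cite{FHSS2,DHM2} the error is $O(h^4)$. Since no upper bound on $\ell$ is needed, the theorem also applies to weak disordered fields in arbitrarily large samples.

One hypothesis remains: the pairing operator at $T_c$ must be non-negative on odd functions as well as on even ones. This is used tacitly in \cite{FHSS2}, and we show by an example that it cannot be omitted.

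In a large volume there is no spectral gap for the center of mass, and a state of low energy need not be close to the normal state everywhere. We therefore rely on a lower bound for the relative entropy which holds for all states and reproduces the exact Hessian (Lemma \ref{klein}). It refines the Klein inequalities of \cite{HLS} and \cite[Lemma 1]{FHSS1}. Its error term is controlled by a Combes--Thomas argument \cite{CT}. The Hessian is then analyzed in the center-of-mass gauge familiar from the phase approximation of \cite{FHL,DHM1}.

\section{Description of the model and main results}

Throughout, $d\in\{1,2,3\}$ and lengths are microscopic. Periodicity refers to the lattice $\ell\Z^d$, whose unit cell is $\mathcal C=[0,\ell]^d$.

\subsection{The BCS model}

We fix a chemical potential $\mu\in\R$ and write $\beta=1/T$.

\begin{assumption}\label{ass1}
The interaction $V$ is real and even. It lies in $L^1(\R)$ if $d=1$, in $L^p(\R^2)$ for some $1<p<\infty$ if $d=2$, and in $L^{3/2}(\R^3)$ if $d=3$. The potential $W$ is real, bounded and periodic. The vector potential $A\in C^1(\R^d,\R^d)$ is the sum of a periodic function and $-\frac12B^0x$, where $B^0$ is an antisymmetric matrix with entries in $2\pi\ell^{-2}\Z$.
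\end{assumption}

We put $B_{jk}=\partial_jA_k-\partial_kA_j$, $\pi=-i\nabla+A$ and $\h=\pi^2+W-\mu$. The magnetic translations $\tau_mf(x)=e^{-ix\cdot B^0m/2}f(x+m)$, $m\in\ell\Z^d$, commute with each other and with $\h$. An \emph{admissible} state is an operator
\[
0\le\Gamma=\begin{pmatrix}\gamma&\alpha\\ \overline\alpha&1-\overline\gamma\end{pmatrix}\le1
\]
on $L^2(\R^d)\oplus L^2(\R^d)$ which commutes with all $\tau_m\oplus\overline{\tau_m}$ and has $\Tr(1+\pi^2)\gamma<\infty$. Here $\Tr$ is the trace over one cell, not divided by its volume. The corresponding Schatten norms are denoted by $\|\cdot\|_p$, and $\tr$ is the ordinary trace. The BCS functional is
\[
\F_T(\Gamma)=\Tr\h\gamma+T\Tr\Gamma\ln\Gamma+\iint_{\mathcal C\times\R^d}V(x-y)|\alpha(x,y)|^2\,dx\,dy .
\]
Among states with $\alpha=0$ it is minimized by the \emph{normal state} $\Gamma_0$, for which $\gamma=(1+e^{\beta\h})^{-1}$. For $T>0$ this minimizer is unique. For $T=0$ we take $\gamma=1(\h<0)$.

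Let $\fH$ be the space of kernels with $u(x,y)=e^{-i(x+y)\cdot B^0m/2}u(x+m,y+m)$ which are square integrable over $\mathcal C\times\R^d$. We write $\h_x,\h_y$ for $\h$ acting on either variable and $V$ for multiplication by $V(x-y)$. The Hessian of $\F_T$ in the direction of $\alpha$ is
\[
M=M_T=L_T+V,\qquad L_T=\frac{\h_x+\h_y}{\tanh(\h_x/2T)+\tanh(\h_y/2T)} .
\]
We denote by $e(T)$ the bottom of its spectrum on symmetric kernels, $u(x,y)=u(y,x)$.

\subsection{The critical temperature in weak fields}

Let $K_T(E)=E/\tanh(E/2T)$ and $K_0(E)=|E|$. On functions of $r\in\R^d$ let $p=-i\nabla_r$ and $\h_0=p^2-\mu$. The translation-invariant critical temperature $T_c$ is the smallest $T\geq 0$ for which $K_T(\h_0)+V\ge0$ on even functions \cite{HHSS,FHSS2}.

\begin{assumption}\label{ass2}
One has $T_c>0$, and $K_{T_c}(\h_0)+V\ge0$ on all of $L^2(\R^d)$.
\end{assumption}

The essential spectrum of this operator lies in $[2T_c,\infty)$. Its kernel in the even functions therefore has a finite dimension $n\ge1$, on which we impose no condition. Let $\alpha_1,\dots,\alpha_n$ be an orthonormal basis of it, and let $[O]$ be the matrix with entries $\langle\alpha_a,O\alpha_b\rangle$. With $K_T$ and its derivatives evaluated at $T=T_c$ and $E=\h_0$, we define
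\begin{align*}
\Lambda_0^{jk}&=\Big[\frac{\delta_{jk}}4\,\partial_EK+\frac{K\,p_jp_k}{4T_c^2\cosh^2(\h_0/2T_c)}\Big],&\Lambda_1&=[\partial_EK],\\
\Lambda_B^{jk}&=\tfrac14\big[\partial_EK\,(r_jp_k-r_kp_j)\big],&\Lambda_2&=[T_c\,\partial_TK]>0 .
\end{align*}
Let $\X$ be the space of functions with $\psi(X)=e^{-iX\cdot B^0m}\psi(X+m)$ which are square integrable over $\mathcal C$, and let $\Pi=-i\nabla_X+2A(X)$. The linearized GL operator on $\X\otimes\C^n$ and its critical parameter are
\begin{equation}\label{gl}
\G=\sum_{j,k}\big(\Lambda_0^{jk}\,\Pi_j\Pi_k+\Lambda_B^{jk}B_{jk}\big)+\Lambda_1W,\qquad
D_c=\inf_{\psi\ne0}\frac{\langle\psi,\G\psi\rangle}{\langle\psi,\Lambda_2\psi\rangle}.
\end{equation}

\begin{theorem}\label{main}
Let Assumptions \ref{ass1} and \ref{ass2} hold. There are $\epsilon_0,C>0$, depending only on $d$, $V$ and $\mu$, such that for all $\ell,A,W$ with $\epsilon\le\epsilon_0$ there is a $T_*>0$ with the following properties.
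\begin{enumerate}[(i)]
\item For $T\ge T_*$ the normal state is the only minimizer of $\F_T$. For $0\le T<T_*$ it is not a minimizer.
\item One has $e(T)<0$ for $0<T<T_*$, $e(T_*)=0$, and $e(T)>0$ for $T>T_*$.
\item One has $|D_c|\le C\epsilon$ and $|T_*-T_c(1-D_c)|\le C\epsilon^2$.
\end{enumerate}
\end{theorem}

\begin{remarks*}
(1) The model of \cite{FHSS2} is obtained by taking $\ell=1/h$ and the fields $hA(hx)$, $h^2W(hx)$. Then $\epsilon$ and $D_c$ scale like $h^2$. If $D_c$ is computed for $h=1$, the theorem gives
\[
\underline{T_c(h)}=\overline{T_c(h)}=T_c(1-D_ch^2)+O(h^4)
\]
for every multiplicity $n$ and every admissible flux. Part (i) also removes the restriction to temperatures away from zero, as was expected in \cite{DHM2}.

(2) If $n=1$, then $\alpha_1$ can be chosen real and $\Lambda_B=0$. Inserting $t_*=2K\widehat{\alpha_1}$ turns $\Lambda_0,\Lambda_1,\Lambda_2$ into the coefficients of \cite{FHSS2}, up to a common factor $(2\pi)^d$.\footnote{The prefactors of $\Lambda_0$ and $\Lambda_2$ in the first arXiv version of \cite{FHSS2} should read $\beta_c^2/16$ and $\beta_c/8$, as in \cite{FHO}.} For $n>1$ the matrices $\Lambda_B^{jk}$ couple $B$ to the internal angular momentum of the pair. Such orbital Zeeman terms are known in the physics literature, see, e.g., \cite{LHW}.

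(3) The order $\epsilon^2$ is optimal. For $V=-e^{-|r|^2}$ the ground state of $K_T(\h_0)+V$ is simple and even, because $\widehat V<0$. Hence $\mu\mapsto T_c(\mu)$ is real analytic where it is positive. It is bounded, positive for $\mu>0$ and zero for $\mu\le-1$, so $T_c''(\mu)\ne0$ for some $\mu$. For $A=0$, constant $W$ and $\ell=|W|^{-1/2}$ one has $T_*=T_c(\mu-W)$, while $D_c$ is linear in $W$.
\end{remarks*}

\subsection{Connection to the linear criterion}

The step from the Hessian to the nonlinear functional does not need weak fields. We isolate it as a second theorem.

\begin{theorem}\label{lin}
Given $V$ as in Assumption \ref{ass1}, $m_0>0$ and $0<T_-<T_+$, there are $\delta_0,c>0$ with the following property. Let $\ell$ and $A$ be arbitrary, $\|W-\mu\|_\infty\le m_0$ and $T\in[T_-,T_+]$, and suppose that
\begin{equation}\label{hyp}
K_T(\h)+V(\cdot-y)\ge-\delta_0\quad\text{on } L^2(\R^d)\quad\text{for a.e. } y .
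\end{equation}
If $e(T)\ge0$, then $\F_T(\Gamma)-\F_T(\Gamma_0)\ge c\|\alpha\|_4^4$ for every admissible $\Gamma$.
\end{theorem}

Condition \eqref{hyp} is equivalent to $K_T(\h_x)+V\ge-\delta_0$ on $\fH$. With $\delta_0=0$ it implies the sufficient condition for the normal phase discussed in \cite{R}. The point is that $\delta_0$ is positive and independent of the volume.

We close this section with a comment on Assumption \ref{ass2}. In \cite{FHSS2} non-negativity is postulated only on even functions. In the proof of Proposition 4.4 there, however, it is applied to $\alpha(\cdot,y)$, which need not be even about $y$. See \cite{R} for a discussion of this distinction. It matters, as the following example shows.

\begin{proposition}\label{counter}
Let $d=1$ and $\mu=1$. There is an even $V\in C_c^\infty(\R)$ for which $T_c>0$ and $n=1$, together with a $T_1>T_c$, such that for $A=W=0$ and all large $\ell$ the normal state does not minimize $\F_{T_1}$.
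\end{proposition}

Thus both \eqref{old} and Theorem \ref{main} fail if the second half of Assumption \ref{ass2} is simply dropped. We make no claim about the transition in that situation.

Theorem \ref{lin} is proved in Section \ref{sec:lin}, Theorem \ref{main} in Sections \ref{sec:apriori}--\ref{sec:main}, and Proposition \ref{counter} in Section \ref{sec:counter}.

\subsubsection*{Notation}
We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ if also $b\lesssim a$. Constants may depend on $V$, $\mu$, $m_0$ and $T_\pm$, but never on $\ell$ or $A$.

\section{Preliminaries}

In this section and the next, $\|W-\mu\|_\infty\le m_0$ and $T\in[T_-,T_+]$.

\subsection{Two-body operators}

We identify a function of $(E_x,E_y)\in[-m_0,\infty)^2$ with the corresponding function of the commuting operators $\h_x,\h_y$. Thus $K_x=K_T(E_x)$ and $s_x=\tanh(E_x/2T)$, and $K_x\simeq1+\pi_x^2$. Let $\fH_x^{\pm1}$ carry the norm $\|u\|_{\pm1,x}=\|K_x^{\pm1/2}u\|$, and similarly for $y$. Let $\fH^1$ carry the norm $\|u\|_{(1)}^2=\|u\|_{1,x}^2+\|u\|_{1,y}^2$, and let $\fH^{-1}$ be its dual. If $\Gamma$ is admissible, then $\alpha\in\fH^1$, since $\alpha\alpha^*\le\gamma$.

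Split $V$ into a bounded part of compact support and a small remainder. The Sobolev and diamagnetic inequalities then give $C_0\ge1$ and an even $U\in C_c^\infty(\R^d)$, $0\le U\le1$, such that
\begin{equation}\label{formbd}
|V|\le\tfrac14K_x+C_0U,\qquad U=U(x-y),
\end{equation}
and the same with $K_y$.

Two functions will be used throughout, namely
\begin{equation}\label{ZG}
Z=\frac{K_x-K_y}{s_x+s_y},\qquad G=L-\tfrac12(K_x+K_y)=\tfrac12Z(s_x-s_y).
\end{equation}
Note that $s_xZ=L-K_y$. Define $Y$ on $[2T,\infty)$ by $Y(K_T(E))=\tanh^2(E/2T)$. It is smooth, all its derivatives decay exponentially, and $Y'(k)\simeq e^{-\beta k}$. We have
\begin{equation}\label{GY}
G=\tfrac12Z^2\int_0^1Y'(tK_x+(1-t)K_y)\,dt\ge0 .
\end{equation}
The integral is $\gtrsim e^{-\beta K_x}/K_y$, and $1-s_x^2\lesssim e^{-\beta K_x}$. Moreover, $Z/(E_x-E_y)=L\,(K_x-K_y)/(E_x^2-E_y^2)$ is continuous and positive. Therefore
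\begin{equation}\label{Glow}
(1-s_x^2)^2Z^2\lesssim K_yG,\qquad\text{and}\qquad G\gtrsim(E_x-E_y)^2\ \text{ on compact sets}.
\end{equation}

Next, let $\Sigma=\{w\in\C:\ (m_0+1)|\im w|\le T_-(\re w+m_0+1)\}$. Let $\cA$ be the algebra of functions $c+F_1(E_x)+F_2(E_y)+F_3(E_x,E_y)$, where the $F_i$ are holomorphic near $\Sigma$ or $\Sigma^2$ and decay exponentially there. Each $F_i$ is a Cauchy integral of resolvents over $\partial\Sigma$, and
\begin{equation}\label{res}
\|K_x^{1/2}(\h_x-w)^{-1}K_x^{1/2}\|\lesssim1\qquad\text{for } w\in\partial\Sigma .
\end{equation}
With $g_x=\frac12(1+e^{-\beta E_x})$ one has $(s_x+s_y)^{-1}=2g_xg_y/(1-e^{-\beta(E_x+E_y)})$. From this one reads off that
\begin{equation}\label{classA}
s_x,\ \ K_x-E_x,\ \ L-E_xg_y-E_yg_x\in\cA,\qquad(1-s_x^2)Z\in\cA+E_y\cA .
\end{equation}
Since $\pi_x$ commutes with $\h_y$, there is an $F\in\cA$ such that
\begin{equation}\label{struct}
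L=\pi_x\cdot g_y\,\pi_x+\pi_y\cdot g_x\,\pi_y+(W(x)-\mu)g_y+(W(y)-\mu)g_x+F .
\end{equation}
In particular $M$ is a bounded form on $\fH^1$, and $M\ge\frac38(K_x+K_y)-C_0U$. Since $|\partial_TL|\lesssim K_x+K_y$, the function $e(T)$ is continuous.

\subsection{Exponential weights}

A \emph{weight of slope $\rho$} is a bounded real $C^2$ function $\phi(x,y)$ which is invariant under $(x,y)\mapsto(x+m,y+m)$, $m\in\ell\Z^d$, and whose first and second derivatives are bounded by $\rho$. We write $O^\phi=e^\phi Oe^{-\phi}$.

\begin{lemma}\label{weights}
For small $\rho$ one has $\|O^\phi-O\|\lesssim\rho$ and $\|O^\phi+O^{-\phi}-2O\|\lesssim\rho^2$ in each of the following cases: $O=s_x$ on $\fH_y^{-1}$; $O=K_y$ or $O=(1-s_x^2)Z$ from $\fH_y^1$ to $\fH_y^{-1}$; $O=L$ from $\fH^1$ to $\fH^{-1}$.
\end{lemma}

\begin{proof}
For $z\in\C$ we have $\h_x^{z\phi}=(\pi_x+iz\nabla_x\phi)^2+W-\mu$. Multiplication by $\nabla\phi$ has norm $O(\rho)$ on $\fH$ and on $\fH_y^{\pm1}$. So for $|z|\rho\le1$ the operator $K_x^{-1/2}(\h_x^{z\phi}-\h_x)K_x^{-1/2}$ has norm $O(|z|\rho)$ on these spaces.

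By \eqref{res} and a Neumann series, $(\h_x^{z\phi}-w)^{-1}$ is holomorphic in $|z|\le c/\rho$. It is bounded there on $\fH_x^{\pm1}$ and $\fH_y^{\pm1}$, uniformly for $w\in\partial\Sigma$. The same holds with $x$ and $y$ exchanged, and hence for every element of $\cA$. By \eqref{classA}, each $O^{z\phi}$ in the statement is holomorphic and bounded in this disc. Cauchy's estimates give the claim.
\end{proof}

\subsection{Klein's inequality}

The next lemma is our main tool. For $u=0$ it yields the lower bound $\langle\alpha,(\frac12(K_x+K_y)+V)\alpha\rangle$ of \cite{FHSS1}. The free function $u$ allows us to recover the missing part $G$ of the Hessian.

\begin{lemma}\label{klein}
There are universal constants $c,C>0$ such that for all $T>0$, all admissible $\Gamma$ and all symmetric $u\in\fH^1$,
\begin{align*}
\F_T(\Gamma)-\F_T(\Gamma_0)\ge{}&\langle\alpha,M\alpha\rangle-\langle\alpha-u,G(\alpha-u)\rangle\\
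&+cT\|\alpha\|_4^4-CT^{-1}\|K_y^{-1/2}Zu\|_4^4 .
\end{align*}
\end{lemma}

\begin{proof}
\emph{Step 1.} Put $H_0=\h\oplus(-\overline\h)$. As in \cite[Lemma 3.1]{FHSS2} with $\Delta=0$,
\begin{equation}\label{relent}
\F_T(\Gamma)-\F_T(\Gamma_0)=\tfrac T2\mathcal H+\langle\alpha,V\alpha\rangle ,
\end{equation}
where $\mathcal H$ is the trace of the diagonal blocks of $\Gamma(\ln\Gamma-\ln\Gamma_0)+(1-\Gamma)(\ln(1-\Gamma)-\ln(1-\Gamma_0))$. By scaling we may take $T=1$ in the estimate of $\mathcal H$.

In the Floquet--Bloch decomposition all traces become averages over fibers, in which $H_0$ has compact resolvent. Let $P=1(|H_0|\le\Omega)$. Choose a basis which diagonalizes $P\Gamma P$ on the range of $P$ and $H_0$ on its complement. Concavity of the entropy then shows that $\mathcal H$ is at least the relative entropy of the finite matrices $P\Gamma P$ and $P\Gamma_0P$. The cutoff commutes with $L$, $G$, $Z$ and $K_y$, and it does not increase Schatten norms. It therefore suffices to bound $\mathcal H$ for matrices and to let $\Omega\to\infty$.

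\emph{Step 2.} Let $S=1-2\Gamma$, $S_0=\tanh(H_0/2)$ and $\K=K_1(H_0)$, so that $S_0^2=Y(\K)$. Define
\[
\Phi(t^2)=2(1+t)\ln(1+t)+2(1-t)\ln(1-t).
\]
Then $\Phi'$ is the inverse function of $Y$. Extend $Y$ to a smooth non-decreasing function on $\R$ which is constant near $-\infty$. Let $\Psi$ be its primitive with $\Psi(k)=kY(k)-\Phi(Y(k))$ for $k\ge2$. From $4\mathcal H=\tr[\Phi(S^2)-\Phi(S_0^2)-2\K S_0(S-S_0)]$ we get
\begin{equation}\label{ident}
4\mathcal H=\tr\K(S-S_0)^2+\tr\big[\Phi(S^2)-\K S^2+\Psi(\K)\big].
\end{equation}
For $y\in[0,1)$ and $k\in\R$,
\[
\Phi(y)-ky+\Psi(k)=\int_{\Phi'(y)}^k(Y(t)-y)\,dt\ge\frac{(y-Y(k))^2}{2\|Y'\|_\infty}.
\]
By Klein's lemma, every Hermitian matrix $X$ thus satisfies
\begin{equation}\label{young}
\tr\big[\Phi(S^2)-(\K+X)S^2+\Psi(\K+X)\big]\ge c\|S^2-Y(\K+X)\|_2^2 .
\end{equation}

\emph{Step 3.} Let $X$ be block off-diagonal, $\omega=\|\K^{-1/2}X\|_4$ and $Y_1=\frac d{dt}Y(\K+tX)|_{t=0}$. We claim that
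\begin{equation}\label{taylor}
\begin{split}
\|Y(\K+X)-Y(\K)-Y_1\|_2&\lesssim\omega^2,\\
\big|\tr[\Psi(\K+X)-\Psi(\K)]-\tfrac12\tr XY_1\big|&\lesssim\omega^4 .
\end{split}
\end{equation}
Cut off $Y$ far outside the spectra involved, keeping the bounds $|Y^{(j)}(t)|\lesssim\langle t\rangle^{-j}$. The Helffer--Sj\"ostrand formula \cite[Ch.~8]{DS} represents it as $\int(\cdot-w)^{-1}d\nu(w)$ with $|d\nu|\lesssim\langle w\rangle^{-5}|\im w|^4\,d^2w$. With $R_t=(\K+tX-w)^{-1}$,
\[
\|XR_0X\|_2\le\omega^2\|\K R_0\|_\infty\lesssim\omega^2\langle w\rangle/|\im w| .
\]
The first remainder in \eqref{taylor} is $\int R_0XR_0XR_1\,d\nu$, and the bound follows because $\int\langle w\rangle^{-3}d^2w<\infty$.

For the second, write $\tr[\Psi(\K+X)-\Psi(\K)]=\int_0^1\tr XY(\K+tX)\,dt$ and expand $R_t$. The terms with one or three factors $X$ are off-diagonal and have no trace. The remainder is bounded by $|\tr(XR_0X)R_0(XR_0X)R_t|\lesssim\omega^4\langle w\rangle^2|\im w|^{-4}$, which is again integrable.

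\emph{Step 4.} Write $S-S_0=b+a$, where $b$ is block diagonal and $a$ is off-diagonal with $a_{12}=-2\alpha$. Combining \eqref{ident}--\eqref{taylor},
\begin{align*}
4\mathcal H\ge{}&\tr\K a^2+\tr X\{S_0,a\}-\tfrac12\tr XY_1\\
&+\|\K^{1/2}b\|_2^2+\tr X\{b,a\}+c\|S^2-Y(\K+X)\|_2^2-C\omega^4 .
\end{align*}
The diagonal part of $S^2-S_0^2$ is $a^2+(S_0+b)^2-S_0^2$, and $Y_1$ is off-diagonal. Hence
\[
\|a\|_4^2\le\|S^2-Y(\K+X)\|_2+2\|b\|_2+C\omega^2 .
\]
Since also $|\tr X\{b,a\}|\le2\omega\|\K^{1/2}b\|_2\|a\|_4$, the second line above is at least $c\|a\|_4^4-C\omega^4$.

Finally choose $X_{12}=-2Zu$. By \eqref{ZG} and \eqref{GY} the three terms in the first line are
\[
4\langle\alpha,(K_x+K_y)\alpha\rangle,\qquad16\re\langle u,G\alpha\rangle,\qquad-8\langle u,Gu\rangle .
\]
Their sum is $8\langle\alpha,L\alpha\rangle-8\langle\alpha-u,G(\alpha-u)\rangle$. After averaging over the fibers, $\omega^4$ becomes $16(\|K_x^{-1/2}Zu\|_4^4+\|K_y^{-1/2}Zu\|_4^4)$. These two norms agree, because $Zu$ is antisymmetric.
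\end{proof}

We also record the well-known converse.

\begin{lemma}\label{unstable}
If $T>0$ and $e(T)<0$, then $\Gamma_0$ does not minimize $\F_T$.
\end{lemma}

\begin{proof}
There is a symmetric $u$, spectrally supported in $E_x,E_y\le\Omega$, with $\langle u,Mu\rangle<0$. Replacing it by $u\,1(u^*u\le\Omega')$, which is again symmetric, we may assume that $u$ is a bounded operator. On the spectral subspace in question $\Gamma_0$ stays away from $0$ and $1$. So adding the off-diagonal entry $tu$ to $\Gamma_0$ gives an admissible state for small $t$. Second-order perturbation theory in \eqref{relent} shows that $\F_T$ changes by $t^2\langle u,Mu\rangle+O(t^3)$.
\end{proof}

\section{Proof of Theorem \ref{lin}}\label{sec:lin}

Let $\eta>0$ be small, to be fixed at the end, and let $\delta_0=\eta T_-/2C_0$. Since $K_y\ge2T$, \eqref{hyp} and \eqref{formbd} give
\[
N_y:=K_y+V+\eta U=\Big(1-\frac\eta{C_0}\Big)(K_y+V)+\frac\eta{C_0}(K_y+V+C_0U)\ge\frac\eta{2C_0}K_y,
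\]
and the same for $N_x$. Thus
\begin{equation}\label{N}
N:=M+\eta U=\tfrac12N_x+\tfrac12N_y+G
\end{equation}
is a sum of non-negative terms and is invertible on all of $\fH$. We shall apply Lemma \ref{klein} with
\[
u=\eta N^{-1}U\alpha .
\]
Then $\xi=\alpha-u$ is symmetric and $N\xi=M\alpha$. On symmetric kernels $0\le M\le N$, because $e(T)\ge0$. The Schwarz inequality gives
\[
\langle\xi,N\xi\rangle=\langle\xi,M\alpha\rangle\le\langle\xi,N\xi\rangle^{1/2}\langle\alpha,M\alpha\rangle^{1/2},
\]
and so $\langle\xi,G\xi\rangle\le\langle\alpha,M\alpha\rangle$. It remains to show that
\begin{equation}\label{goal}
\|K_y^{-1/2}Zu\|_4\lesssim\eta^{1/2-d/8}\|\alpha\|_4 .
\end{equation}
Indeed, since $d\le3$, the theorem then follows by fixing $\eta$ small.

\subsection{A weighted estimate}

We claim that for all $f\in\fH_y^{-1}$ and all weights of slope $\rho\le c\sqrt\eta$,
\begin{equation}\label{weighted}
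\|e^\phi Z\,\eta N^{-1}f\|_{-1,y}\lesssim\sqrt\eta\,\|e^\phi f\|_{-1,y}.
\end{equation}
Put $v=e^\phi\eta N^{-1}f$ and normalize $\|e^\phi f\|_{-1,y}=1$. By Lemma \ref{weights} and \eqref{N},
\[
\eta\|v\|_{(1)}\ge\re\langle v,N^\phi v\rangle\ge\langle v,Nv\rangle-C\rho^2\|v\|_{(1)}^2\ge\tfrac12\langle v,Nv\rangle\gtrsim\eta\|v\|_{(1)}^2 .
\]
Hence $\|v\|_{(1)}\lesssim1$ and $\langle v,N_yv\rangle+\langle v,Gv\rangle\lesssim\eta$. From $0\le N_y\lesssim K_y$ and from \eqref{Glow} we infer that
\[
\|N_yv\|_{-1,y}+\|(1-s_x^2)Zv\|_{-1,y}\lesssim\sqrt\eta .
\]
Now $s_xZ=L-K_y=N-N_y$, and therefore
\[
e^\phi Z\,\eta N^{-1}f=s_x^\phi\big(\eta e^\phi f-N_y^\phi v\big)+\big((1-s_x^2)Z\big)^\phi v .
\]
By Lemma \ref{weights}, $s_x^\phi$ is bounded on $\fH_y^{-1}$, and the other two superscripts can be removed at a cost $O(\rho)$. This proves \eqref{weighted}.

\subsection{Decomposition into blocks}

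Neither \eqref{hyp} nor \eqref{goal} changes when $\ell$ is replaced by a multiple. So we may assume that $\ell$ is an integer multiple of some $\lambda\in[\eta^{-1/2},2\eta^{-1/2}]$. Let $1_i$ be the indicator function of $\lambda(i+[0,1)^d)$, $i\in\Z^d$. Let $\chi_i=\chi(\cdot/\lambda-i)$ with $\chi\in C_c^\infty$ and $\sum\chi_i^2=1$. We write $\mathcal I=\Z^d/(\ell/\lambda)\Z^d$, and $|i-j|$ is the distance in $\mathcal I$. In operator notation $K_y$ is multiplication from the right by $\overline K=K_T(\overline\h)$. Ordinary Schatten norms are denoted by $\|\cdot\|_{\mathfrak S_p}$.

Let $f=U\alpha$. As an operator, $f$ is an average of $e^{ikx}\alpha e^{-ikx}$ against $\widehat U\in L^1$, so $\|f\|_4\lesssim\|\alpha\|_4$. Split $f=\sum_{j\in\mathcal I}f_j$, where $f_j$ is the part with $x$ in the periodic copies of the $j$-th cube. Since $U$ has compact support, $1_jf=1_jf\tilde1_j$, where $\tilde1_j$ is the indicator function of a cube of side $O(\lambda)$. By the diamagnetic inequality and $d\le3$,
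\[
\|\tilde1_j\overline K^{-1/2}\|_{\mathfrak S_4}^4\lesssim\|\tilde1_j(1-\Delta)^{-1}\tilde1_j\|_{\mathfrak S_2}^2\lesssim\lambda^d .
\]
Since $\|f_j\|_{-1,y}=\|1_jf\overline K^{-1/2}\|_{\mathfrak S_2}$, H\"older's inequality gives
\begin{equation}\label{input}
\sum_{j\in\mathcal I}\|f_j\|_{-1,y}^4\lesssim\lambda^d\sum_{j\in\mathcal I}\|1_jf\|_{\mathfrak S_4}^4\le\lambda^d\|f\|_4^4\lesssim\lambda^d\|\alpha\|_4^4 .
\end{equation}

Next, put $w=Zu$ and $w_{k,i}=1_{i+k}\,w\,\chi_i$. Apply \eqref{weighted} to $f_j$, choosing for $\phi$ a truncated and mollified multiple of the distance to the support of $f_j$. This weight can be taken to vanish near that support and to be constant, and at least $c(|k|+|i-j|)-C$, near the block $(k,i)$. We obtain
\begin{equation}\label{blocks}
\|w_{k,i}\overline K^{-1/2}\|_{\mathfrak S_2}\lesssim\sqrt\eta\sum_{j\in\mathcal I}e^{-c|k|-c|i-j|}\|f_j\|_{-1,y}.
\end{equation}
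We have $w=\sum_{k\in\Z^d}w_k$ with $w_k=\sum_{i\in\Z^d}w_{k,i}\chi_i$. The IMS formula gives $\sum_i\chi_i\overline K\chi_i\lesssim\overline K$, and by duality
\[
w_k\overline K^{-1}w_k^*\lesssim\sum_iw_{k,i}\overline K^{-1}w_{k,i}^* .
\]
The terms on the right act in disjoint cubes, so
\[
\|w_k\overline K^{-1/2}\|_4^4\lesssim\sum_{i\in\mathcal I}\|w_{k,i}\overline K^{-1/2}\|_{\mathfrak S_2}^4 .
\]
By \eqref{input}, \eqref{blocks} and Young's inequality, $\|w_k\overline K^{-1/2}\|_4\lesssim e^{-c|k|}\sqrt\eta\,\lambda^{d/4}\|\alpha\|_4$. Summing over $k$ yields \eqref{goal}. \qed

\section{A priori bounds}\label{sec:apriori}

In this section and the next two, Assumptions \ref{ass1} and \ref{ass2} hold and $\epsilon$ is small. We take $m_0=|\mu|+1$, $T_-=T_c/2$ and $T_+=2T_c$. The symbol $o(1)$ refers to $\epsilon\to0$ and is uniform in $\ell$, $A$ and $W$.

\subsection{The center-of-mass gauge}

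Let $X=(x+y)/2$ and $r=x-y$, and write
\[
u(x,y)=\exp\Big(-i\int_X^xA-i\int_X^yA\Big)\,v(X,r),
\]
with integrals along straight lines. This identifies $\fH$ with $\X\otimes L^2(\R^d)$, and symmetric kernels with functions that are even in $r$. Differentiating the phase, we find that $\pi_x$ and $\pi_y$ become
\begin{equation}\label{pipm}
\pi_\pm=\pm p+\tfrac12\Pi+a_\pm,\qquad a_\pm=\mp\frac14\int_{-1}^1\operatorname{sgn}(t)(1+t)\,B(X\pm tr/2)\,r\,dt .
\end{equation}
In particular $|a_\pm|\lesssim\epsilon|r|$. We write $W_\pm=W(X\pm r/2)$ and $\h_\pm=\pi_\pm^2+W_\pm-\mu$.

The functions $\alpha_a$ satisfy $e^{c|r|}\alpha_a\in H^1$. Indeed, $(K+V+C_0U)\alpha_a=C_0U\alpha_a$ and $K+V+C_0U\ge\frac34K$, so this follows from the one-body version of Lemma \ref{weights}. Hence the isometry
\[
J\psi=\sum_a\psi_a\otimes\alpha_a
\]
and its adjoint are bounded between $\fH^1$ and the space with norm $\|\psi\|+\|\Pi\psi\|$. For symmetric $v$ we set
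\[
\N(v)=\|\Pi J^*v\|^2+\|v-JJ^*v\|_{(1)}^2 .
\]

\subsection{Comparison with vanishing fields}

Let $e_0(T)$ be the bottom of the spectrum of $K_T(\h_0)+V$ on $L^2(\R^d)$. It is continuous, $e_0(T_c)=0$, and $e_0(T)>0$ for $T>T_c$.

\begin{lemma}\label{apriori}
For $T\in[T_-,T_+]$ one has $K_x+V\ge\min\{e_0(T),T\}-o(1)$ on $\fH$. If $T-T_c=O(\epsilon)$, then for all symmetric $v\in\fH^1$,
\begin{equation}\label{coerc}
\langle v,M_Tv\rangle\ge c\,\N(v)-o(1)\|v\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. No fields.} Consider $M$ on $L^2(\R^{2d})$ with $A=W=0$ and $T=T_c$. At total momentum $q$ it reduces to an operator $M(q)$ in the variable $r$, with $E_{x},E_y=(p\pm q/2)^2-\mu$. Both $K_x+V$ and $K_y+V$ are unitarily equivalent to $K_{T_c}(\h_0)+V$. Assumption \ref{ass2} therefore gives $M(q)\ge G$. We claim that
\begin{equation}\label{Mq}
M(q)\gtrsim\frac{q^2}{1+q^2}\,(1+p^2+q^2).
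\end{equation}
Since $M(q)\ge c(1+p^2+q^2)-C_0U$, this is clear for large $q$. For bounded $q$ it suffices to prove $U\le\sigma(1+p^2)+C_\sigma G/q^2$ for every $\sigma>0$. To this end we split momentum space into three parts.
\begin{itemize}
\item On $\{|p|>\Omega\}$ we use $1\le\Omega^{-2}p^2$.
\item On $\{|p|\le\Omega,\ |p\cdot q|\le t|q|\}$ we use that this set has measure $O(\Omega^{d-1}t)$ and that $U\in L^1$.
\item On the rest, $G\ge c_{\Omega,t}\,q^2$ by \eqref{Glow}.
\end{itemize}
Choosing first $\Omega$ large and then $t$ small proves \eqref{Mq}.

For $|q|\le1$ the symbol of $L$ is even in $q$, so $M(q)\ge M(0)-Cq^2(1+p^2)$. On even functions, $M(0)\gtrsim Q(1+p^2)Q$, where $Q$ projects off the $\alpha_a$. Together with \eqref{Mq} this gives \eqref{coerc} on $L^2(\R^{2d})$, without the error term.

\emph{Step 2. Localization.} Choose $\lambda\simeq\epsilon^{-1/2}$ such that $\ell/\lambda$ is an integer, and let $\chi_i$, $i\in\mathcal I$, be as in Section \ref{sec:lin}. With $\theta_i(X)=\int_{\lambda i}^XA$ we have $|A-\nabla\theta_i|\lesssim\epsilon\lambda$ on the support of $\chi_i$. Let $\zeta_1^2+\zeta_2^2=1$ be a radial partition of unity on the scale $\lambda$, with $\zeta_1=1$ for $|r|\le\lambda$ and $\zeta_1=0$ for $|r|\ge2\lambda$. The maps
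\[
I_iv=\chi_i(X)\zeta_1(r)e^{2i\theta_i(X)}v\in L^2(\R^{2d}),\qquad I_\infty v=\zeta_2(r)v\in\fH
\]
form an isometry $I$. On its target let primed operators act without fields on the components $i\in\mathcal I$, and with the given fields on the last one. By \eqref{pipm},
\[
\|\pi'_\pm I-I\pi_\pm\|\lesssim\lambda^{-1}+\epsilon\lambda\lesssim\sqrt\epsilon,\qquad\|W'_\pm I-IW_\pm\|\le\epsilon .
\]
The resolvent identity and \eqref{res} give $\|F'I-IF\|\lesssim\sqrt\epsilon$ for $F\in\cA$. By \eqref{struct},
\[
\langle v,Mv\rangle=\langle Iv,M'Iv\rangle+O(\sqrt\epsilon)\|v\|_{(1)}^2 .
\]
The same holds for $K_x+V$, with error $O(\sqrt\epsilon)\|v\|_{1,x}^2$. On the last component $U$ vanishes, so $|V|\le\frac14K_x$ there. The first assertion follows, the error being absorbed by \eqref{formbd}.

For the second assertion we may take $T=T_c$, at a cost $O(\epsilon)\|v\|_{(1)}^2$. Apart from the factor $\zeta_1$, the maps $I_i$ act on $X$ only and so commute with $J$ and $J^*$. Moreover, $(1-\zeta_1)\alpha_a$ and $\zeta_2\alpha_a$ tend to zero in every polynomially weighted $H^1$ norm. Hence
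\[
\N(v)\lesssim\sum_{i\in\mathcal I}\N(I_iv)+\|I_\infty v\|_{(1)}^2+o(1)\|v\|_{(1)}^2 .
\]
By Step 1 the first two terms are $\lesssim\langle Iv,M'Iv\rangle$. Using $\|v\|_{(1)}^2\lesssim\langle v,(M+C_0)v\rangle$, we arrive at \eqref{coerc}.
\end{proof}

\subsection{Ellipticity of the GL operator}

We put $\G_D=\G-D\Lambda_2$ and
\[
|\psi|_2=\sum_{j,k}\|\Pi_j\Pi_k\psi\|+\epsilon\|\psi\| .
\]
Note that $\sqrt\epsilon\,\|\Pi\psi\|\lesssim|\psi|_2$.

\begin{lemma}\label{ell}
If $D=O(\epsilon)$, then
\begin{gather*}
c\|\Pi\psi\|^2-C\epsilon\|\psi\|^2\le\langle\psi,\G_D\psi\rangle\le C\big(\|\Pi\psi\|^2+\epsilon\|\psi\|^2\big),\\
|\psi|_2\lesssim\|\G_D\psi\|+\epsilon\|\psi\| .
\end{gather*}
Moreover, $D_c$ and $\inf\spec\G_D$ are $O(\epsilon)$.
\end{lemma}

\begin{proof}
Taylor expansion gives
\begin{equation}\label{Ltaylor}
L_T(E+t,E-t)=K_T(E)\Big(1+\frac{t^2}{4T^2\cosh^2(E/2T)}+O(t^4)\Big).
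\end{equation}
Thus $[M(q)]=\sum\Lambda_0^{jk}q_jq_k+o(q^2)$, and \eqref{Mq} implies $\sum\Lambda_0^{jk}q_jq_k\gtrsim q^2$. We have
\[
-i\nabla(\chi_ie^{2i\theta_i}\psi)=\chi_ie^{2i\theta_i}\Pi\psi+O(\sqrt\epsilon)\psi .
\]
Plancherel's theorem for each $i$ now gives the lower bound on $\G_D$. The upper bound is obvious. A trial function $\chi_0e^{-2i\theta_0}$, extended to an element of $\X$ after shrinking its support if necessary, gives the last assertion.

Since $A\in C^1$, the domain of $\G_D$ is $H^2$. Apply the lower bound to $\Pi_l\psi$ and sum over $l$. Then reorder the derivatives by means of $[\Pi_j,\Pi_k]=-2iB_{jk}$ and
\[
\langle\Pi_lf,\Pi_kf'\rangle-\langle\Pi_kf,\Pi_lf'\rangle=-2i\langle f,B_{lk}f'\rangle .
\]
No derivative of $B$ appears, and the result is $|\psi|_2^2\lesssim|\psi|_2(\|\G_D\psi\|+\epsilon\|\psi\|)$.
\end{proof}

\section{Expansion of the Hessian}\label{sec:exp}

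\subsection{Matrix elements}

\begin{lemma}\label{expand}
If $T=T_c(1-D)$ with $D=O(\epsilon)$, then
\[
\|M_TJ\varphi\|_{\fH^{-1}}\lesssim|\varphi|_2,\qquad
\big|\langle J\psi,M_TJ\varphi\rangle-\langle\psi,\G_D\varphi\rangle\big|\lesssim|\psi|_2|\varphi|_2 .
\]
\end{lemma}

The second error is of fourth order. The terms of third order cancel by parity, and no smoothness of the fields is needed because translations can be moved onto $\psi$ and $\varphi$.

\begin{proof}
\emph{Step 1. Formal expansions.} Assign order $0$ to operators in $r$, order $1$ to $\Pi_j$, and order $2$ to $W(X)$ and $B_{jk}(X)$. We compute modulo order $3$. In view of \eqref{pipm} we associate with $\pi_\pm$ and $W_\pm$ the expansions
\[
\pi_\pm\sim\pm p+\tfrac12\Pi\mp\tfrac14B(X)r,\qquad W_\pm\sim W(X).
\]
Sums, products, resolvents and Cauchy integrals of these operators then inherit expansions $O\sim O^{(0)}+O^{(1)}+O^{(2)}$. In particular,
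\[
\h_\pm\sim\h_0\pm p\cdot\Pi+\h^{(2)},\qquad\h^{(2)}=\tfrac14\Pi^2+W+\tfrac14\sum_{j,k}B_{jk}(r_jp_k-r_kp_j).
\]
The expansions of $\pi_+$ and $\pi_-$ commute, since $[\Pi_j,\Pi_k]=-2iB_{jk}$. Also, $p\cdot\Pi$ and $\h^{(2)}$ commute with $\h_0$. The expansion of \eqref{struct} is therefore given by Taylor's formula. By \eqref{Ltaylor},
\begin{equation}\label{formalL}
L^{(0)}=K_T(\h_0),\quad L^{(1)}=0,\quad L^{(2)}=\frac{K_T(\h_0)\,(p\cdot\Pi)^2}{4T^2\cosh^2(\h_0/2T)}+\partial_EK_T(\h_0)\,\h^{(2)} .
\end{equation}
At $T=T_c$ one has $J^*L^{(2)}J=\G$.

\emph{Step 2. The statement to be proved.} A \emph{jet} of a scalar function $\varphi$ is a function
\[
v=v_0+v_1,\qquad v_0=\varphi\otimes b_0,\qquad v_1=\sum_j\Pi_j\varphi\otimes b_j .
\]
Its coefficients lie in all polynomially weighted $L^2$ spaces, $b_0$ is even or odd, and the $b_j$ have the opposite parity. We define a new jet, a remainder and a formal remainder by
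\begin{gather*}
O\bullet v=O^{(0)}v_0+\big(O^{(0)}v_1+O^{(1)}v_0\big),\\
\mathsf R_Ov=Ov-O\bullet v,\qquad\mathsf R^f_Ov=O^{(1)}v_1+O^{(2)}v_0 .
\end{gather*}
Call $O$ \emph{regular} if, for all jets $v$ of $\varphi$ and all jets $v'$ of $\psi$ with the parity of $O\bullet v$,
\begin{equation}\label{regular}
\|\mathsf R_Ov\|\lesssim|\varphi|_2,\qquad\big|\langle v',\mathsf R_Ov\rangle-\langle v'_0,\mathsf R_O^fv\rangle\big|\lesssim|\psi|_2|\varphi|_2 .
\end{equation}
The constants are allowed to depend on finitely many weighted norms of the coefficients.

\emph{Step 3. The operators $\pi_\pm$ and $W_\pm$ are regular.} Their remainders are $\frac12\Pi v_1+a_\pm v$ and $W_\pm v$, so the first bound in \eqref{regular} is clear. By parity, $\langle v_1',\Pi v_1\rangle=0$. The terms containing a field are averages over $|t|\le1$ of
\[
\int_{\R^d}dr\,\varrho(r)\int_{\mathcal C}dX\ \mathsf F(X+tr/2)\,\sigma(X),\qquad\sigma=\overline{\Pi^{k'}\psi}\;\Pi^{k''}\varphi .
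\]
Here $\mathsf F$ is $W$ or a component of $B$, and $k',k''\in\{0,1\}$. The function $\varrho$ has finite moments and parity $(-1)^k$, where $k=k'+k''$. The function $\sigma$ is periodic, and
\[
\|\nabla^{2-k}\sigma\|_{L^1(\mathcal C)}\lesssim\epsilon^{-1}|\psi|_2|\varphi|_2 .
\]
Move the translation onto $\sigma$ and expand $\sigma(X-tr/2)$ with a remainder of order $2-k$. This remainder contributes $O(|\psi|_2|\varphi|_2)$. The constant term for $k=1$ and the linear term for $k=0$ are odd in $r$ and vanish. The constant term for $k=0$ is the field term of $\langle v_0',\mathsf R_O^fv\rangle$, since $\int_{-1}^1\operatorname{sgn}(t)(1+t)\,dt=1$.

\emph{Step 4. Products and resolvents.} We have the identities
\begin{align*}
\mathsf R_{O_1O_2}v&=O_1\mathsf R_{O_2}v+\mathsf R_{O_1}(O_2\bullet v),\\
\mathsf R^f_{O_1O_2}v&=O_1^{(0)}\mathsf R^f_{O_2}v+\mathsf R^f_{O_1}(O_2\bullet v),\\
\langle v',O_1\mathsf R_{O_2}v\rangle&=\langle O_1^*\bullet v',\mathsf R_{O_2}v\rangle+\langle\mathsf R_{O_1^*}v',\mathsf R_{O_2}v\rangle .
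\end{align*}
The very last term is a product of two remainders. So $O_1O_2$ is regular if $O_1$, $O_1^*$ and $O_2$ are regular and $O_1$ is bounded. A factor $\pi_\pm$ on the right is allowed if $v$ has coefficients in weighted $H^1$ spaces. A factor $\pi_\pm$ on the left is allowed if the same holds for $v'$ and the first norm in \eqref{regular} is replaced by that of $\fH^{-1}_x$ or $\fH_y^{-1}$, respectively. In this modified sense $\h_\pm$ is regular.

Now let $O=(\h_+-w)^{-1}$ with $w\in\partial\Sigma$. The jet $O\bullet v$ has coefficients in weighted $H^2$ spaces, and
\[
\mathsf R_Ov=-O\,\mathsf R_{\h_+}(O\bullet v),\qquad\mathsf R_O^fv=-O^{(0)}\mathsf R^f_{\h_+}(O\bullet v).
\]
By \eqref{res}, $\|\mathsf R_Ov\|_{1,x}\lesssim|\varphi|_2$, and likewise for $O^*$. The third identity above, with the pairing of $\fH^1_x$ and $\fH_x^{-1}$, then shows that $O$ is regular. The same argument applies to $\h_-$. All constants grow at most polynomially in $|w|$, so every element of $\cA$ is regular. By \eqref{struct}, $L$ satisfies \eqref{regular} for jets with coefficients in weighted $H^1$ spaces, with the first norm taken in $\fH^{-1}$.

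\emph{Step 5.} Apply this to the components of $J\varphi$ and $J\psi$, for which $v_1=v_1'=0$. By \eqref{formalL},
\[
M_TJ\varphi=(K_T-K_{T_c})(\h_0)J\varphi+\mathsf R_LJ\varphi .
\]
The first term has norm $O(\epsilon)\|\varphi\|$, and $[K_T-K_{T_c}]=-D\Lambda_2+O(\epsilon^2)$. Replacing $T$ by $T_c$ in $L^{(2)}$ costs $O(\epsilon)\|\psi\|\,|\varphi|_2$. This proves the lemma.
\end{proof}

\subsection{The bottom of the spectrum}

\begin{proposition}\label{bottom}
If $T=T_c(1-D)$ with $D=O(\epsilon)$, then $e(T)=\inf\spec\G_D+O(\epsilon^2)$.
\end{proposition}

\begin{proof}
Let $\mathsf e=\inf\spec\G_D$, which is $O(\epsilon)$. A normalized ground state $\varphi$ of $\G_D$ has $|\varphi|_2\lesssim\epsilon$ by Lemma \ref{ell}. The trial function $J\varphi$ gives the upper bound.

For the lower bound fix a small $\kappa\in(0,1)$. In what follows the constants do not depend on $\kappa$, and $\epsilon$ is small in terms of $\kappa$. Given a symmetric $v\in\fH^1$, put
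\[
\varphi=1(\G_D\le\kappa)J^*v,\qquad\varphi'=J^*v-\varphi,\qquad\xi=v-J\varphi .
\]
Then $J^*\xi=\varphi'$ and $\xi\perp J\varphi$. By Lemma \ref{ell},
\[
\kappa\|\varphi'\|^2\le\langle\varphi',\G_D\varphi'\rangle\lesssim\|\Pi\varphi'\|^2\le\N(\xi).
\]
Thus $\|\xi\|^2\lesssim\kappa^{-1}\N(\xi)$, and \eqref{coerc} gives $\langle\xi,(M-\mathsf e)\xi\rangle\gtrsim\N(\xi)$.

To bound the cross term, write $\xi=J\varphi_1+J\varphi_2+(\xi-J\varphi')$, where $\varphi_1=1(\G_D\le1)\varphi'$ and $\varphi_2=\varphi'-\varphi_1$. By Lemma \ref{ell}, both $|\varphi_1|_2^2$ and $\|J\varphi_2\|_{(1)}^2$ are $\lesssim\langle\varphi',\G_D\varphi'\rangle$. Moreover, $\langle\varphi_1,\G_D\varphi\rangle=0$. We use the second estimate of Lemma \ref{expand} for $J\varphi_1$ and the first for the other two pieces, and obtain
\[
|\langle\xi,MJ\varphi\rangle|\lesssim\N(\xi)^{1/2}|\varphi|_2 .
\]
Altogether,
\[
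\langle v,(M-\mathsf e)v\rangle\ge\langle\varphi,(\G_D-\mathsf e)\varphi\rangle-C|\varphi|_2^2 .
\]
Once more by Lemma \ref{ell}, $|\varphi|_2^2\lesssim\kappa\langle\varphi,(\G_D-\mathsf e)\varphi\rangle+\epsilon^2\|\varphi\|^2$. For small $\kappa$ the right side above is therefore at least $-C\epsilon^2\|v\|^2$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

Let $\delta_0$ be the constant of Theorem \ref{lin}. It will be decreased below by an amount depending only on $V$ and $\mu$. Fix $\delta\in(0,T_c/2)$ with $e_0(T_c-\delta)\ge-\delta_0/2$. By Lemma \ref{apriori}, condition \eqref{hyp} holds for $|T-T_c|\le\delta$ if $\epsilon$ is small. We treat three ranges of temperature.

\subsection{High temperatures}

Let $T\ge T_c+\delta$. Since $K_T$ increases with $T$, Lemma \ref{apriori} at $T_c+\delta$ gives $\frac12(K_x+K_y)+V\ge c>0$. Hence $e(T)>0$. By Lemma \ref{klein} with $u=0$, every state with $\alpha\ne0$ has a larger free energy than $\Gamma_0$. So $\Gamma_0$ is the only minimizer.

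\subsection{Low temperatures}

Let $T_0=T_c-\delta$. If $E_x$ and $E_y$ have the same sign, then
\[
L_T=\frac{|E_x|+|E_y|}{|s_x|+|s_y|}
\]
increases with $T$ and is at least $\frac12(|E_x|+|E_y|)$. We shall use one trial function, supported on such pairs, for all $T\le T_0$.

By density there is an even $b=b_++b_-$ with $\langle b,(K_{T_0}(\h_0)+V)b\rangle<0$, where $\widehat{b_\pm}\in C_c^\infty$ are even and supported in $\{\pm\h_0>0\}$. Choose compact intervals $\mathcal J_\pm\subset\pm(0,\infty)$ whose interiors contain the values of $\h_0$ on these supports. By Lemma \ref{ell}, whose proof also applies to $\Pi^2$, the normalized ground state $\varphi\in\X$ of $\Pi^2$ has $|\varphi|_2\lesssim\epsilon$. Put $v_\pm=\varphi\otimes b_\pm$.

We use the first bound in \eqref{regular} for $\h_x$, $\h_y$ and their resolvents. It shows that the spectral measures of $\h_x$ and $\h_y$ in $v_\pm$ converge, as $\epsilon\to0$, to that of $\h_0$ in $b_\pm$, weakly and together with their first moments. Consequently
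\[
u_\pm=1(E_x\in\mathcal J_\pm,\ E_y\in\mathcal J_\pm)\,v_\pm
\]
satisfies $\|u_\pm-v_\pm\|_{(1)}=o(1)$. The same bound for $L$ gives, for $u=u_++u_-$,
\[
\langle u,M_{T_0}u\rangle=\langle b,(K_{T_0}(\h_0)+V)b\rangle+o(1)<0 .
\]
By monotonicity, $e(T)<0$ for all $0<T\le T_0$, and Lemma \ref{unstable} applies.

For $T=0$, truncate $u_\pm$ to bounded operators as in that lemma. For $\vartheta>1$ and small $t$, the state with
\[
\alpha=tu,\qquad\gamma=1(\h<0)+\vartheta t^2(u_+u_+^*-u_-u_-^*)
\]
is admissible, as one sees from the polar decomposition of $u_\pm$. Its energy differs from that of $\Gamma_0$ by $t^2\langle u,(\frac\vartheta2(|E_x|+|E_y|)+V)u\rangle$. This is negative for $\vartheta$ close to $1$.

\subsection{Temperatures close to $T_c$}

We first show that $e$ has only one zero in $[T_c-\delta,T_c+\delta]$. The derivative $\partial_TL$ is strictly positive where $E_xE_y\ge0$, and hence also near the origin. At all other points one energy lies in $[-m_0,0]$ and $|E_x-E_y|\gtrsim1$. There \eqref{ZG} and \eqref{Glow} give $G\gtrsim K_x+K_y\gtrsim|\partial_TL|$. So for some $C_1$ the continuous function $\partial_TL+C_1G$ is strictly positive everywhere.

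Let $\|u\|=1$ and $\langle u,M_Tu\rangle\le\delta_0\le1$. Then $\|u\|_{(1)}\lesssim1$, so half of the spectral measure of $u$ lies in a fixed compact set. Also $\langle u,Gu\rangle\le2\delta_0$ by \eqref{hyp}. Hence
\[
\frac d{dT}\langle u,M_Tu\rangle\ge c-2C_1\delta_0\ge\frac c2,
\]
provided $\delta_0$ was chosen small enough. It follows that $e(T')\le0$ implies $e(T)<0$ for all $T<T'$ in this range. Since $e$ is continuous and $e(T_c-\delta)<0<e(T_c+\delta)$, there is a unique zero $T_*$. This proves (ii).

In the present range, (i) follows from Lemma \ref{unstable} for $T<T_*$ and from Theorem \ref{lin} for $T\ge T_*$. The other temperatures have been treated above.

Finally, $\Lambda_2$ is positive definite, so $\inf\spec\G_D$ has the sign of $D_c-D$ and is comparable to it. By Proposition \ref{bottom}, for a large $C$ the number $e(T_c(1-D))$ is positive at $D=D_c-C\epsilon^2$ and negative at $D=D_c+C\epsilon^2$. Together with Lemma \ref{ell} this proves (iii). \qed

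\section{Proof of Proposition \ref{counter}}\label{sec:counter}

The attraction will be placed at the zeros $x_j=(j+\frac12)\pi$, $j\ge0$, of the even Fermi wave $\cos x$. It is then barely felt by pairs at rest, but not so by pairs of total momentum $2$.

For even $b\in H^1(\R)$ we have $|b(x_j)|=\sqrt{2/\pi}\,|f(x_j)|$, where
\[
f(x)=\int_{-1}^\infty\widehat b(1+k)\sin(kx)\,dk .
\]
This function is odd. Kato's inequality \cite[Ch.~V, \S5.4]{K}, applied to $f(|x|)/|x|$ on $\R^3$, gives $\int|f|^2/|x|\lesssim\int|k||\widehat f|^2$. Hence
\[
\sum_{j\ge0}\frac{|b(x_j)|^2}{x_j}\lesssim\int_\R\Big(\frac{|f|^2}{|x|}+|f'|^2\Big)dx\lesssim\int_\R|p^2-1|\,|\widehat b|^2\,dp .
\]
So there is a $c>0$ such that, for every $j_0$, the measure $\nu=c\sum_{j\le j_0}x_j^{-1}(\delta_{x_j}+\delta_{-x_j})$ satisfies
\begin{equation}\label{hardy}
\nu\le\tfrac12K_0(\h_0)\qquad\text{on even functions}.
\end{equation}
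The mass of $\nu$ diverges as $j_0\to\infty$.

At total momentum $q=2$ the two energies are $p^2\pm2p$. For $p=Tk$ we find $L_T/T\to2\cosh^2k$ as $T\to0$, locally uniformly in $k$. Take $b_T(r)=\chi(Tr)$, where $\chi$ is even, $\chi(0)=1$ and $\widehat\chi\in C_c^\infty$. Then
\[
\langle b_T,(L_T-\nu)b_T\rangle\to2\int\cosh^2k\,|\widehat\chi(k)|^2\,dk-\nu(\R).
\]
We fix $j_0$ so that the limit is negative, and then $T_1>0$ so that the left side is negative at $T_1$.

Let $V$ be $-\nu$ convolved with an even mollifier of width $\sigma$. As $\sigma\to0$, $V\to-\nu$ in the norm of bounded forms on $H^1$. For small $\sigma$, \eqref{hardy} therefore gives $T_c<T_1$, while $\langle b_{T_1},(L_{T_1}+V)b_{T_1}\rangle$ stays negative for $q$ near $2$. For large $\ell$ there is such a $q$ in $2\pi\ell^{-1}\Z$. Thus $e(T_1)<0$, and Lemma \ref{unstable} applies. Moreover $T_c>0$ by the Birman--Schwinger principle, because $\int|V|\cos^2x\,dx>0$ and $\int_{|p-1|<1}K_T^{-1}\,dp\to\infty$ as $T\to0$.

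It remains to see that $n=1$ for small $\sigma$. Otherwise there is an even zero mode $b$ with $\int|V||b|^2=1$ for which $t=\widehat{|V|b}$ vanishes at $p=\pm1$. The eigenvalue equation gives
\[
1=\int\frac{|t|^2}{K_{T_c}}\,dp\le\int\frac{|t|^2}{K_0}\,dp .
\]
Concentrate each bump of $|V|b$ at its center, and let $t_0$ be the Fourier transform of the resulting measure. By the Schwarz inequality and the dual form of \eqref{hardy}, $\int|t_0|^2/K_0\le\frac12$. The difference $t-t_0$ is $O(\min\{\sigma|p|,1\})$, vanishes at $\pm1$, and has derivative $O(\sigma)$ on $[-2,2]$. Hence $\int|t-t_0|^2/K_0=O(\sigma)$. For small $\sigma$ this is a contradiction. \qed

\end{document}
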